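# Doubly Fair Matching When Only One Side Agrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freeman, Micha, and Shah proved that a complete many-to-many matching can be envy-free up to one match on both sides, provided that both sides have identical preferences and equal total capacity. We show that one like-minded side suffices to bound envy by a constant. If one side shares an additive valuation and the other has arbitrary additive valuations, then for all market sizes and capacities some complete matching is doubly envy-free up to 23 matches. If one side has $k$ distinct valuations and there are $n$ agents, the bound is $\min\{8k+15,\,O(\sqrt{k\log n})\}$, and $\Omega(\sqrt k)$ is necessary. If one side shares a valuation and every agent is to be matched with half of the other side, one match suffices.

## 1 Introduction

Suppose that students are to be assigned to courses. Each student takes several courses, each course admits several students, and both sides care about the outcome. The instructors may well agree on how to evaluate students, say by an entrance score. The students are unlikely to agree about the courses.

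Freeman, Micha, and Shah [FMS21] proposed treating such a market as two simultaneous fair division problems. A matching is *doubly envy-free up to $c$ matches* (DEF$c$) if any envy between two agents on the same side disappears once $c$ matches of the envied agent are ignored. Their main theorem gives a complete matching satisfying the ordinal strengthening SD-DEF1, provided that *each* side has a common ranking and the total capacities are equal. With agreement on only one side, they showed that SD-DEF1 can fail, obtained a positive result for degree two, and asked for weaker guarantees in general.

**Our contributions.** Our main result (Theorem 2) needs neither equal capacities nor any agreement on the second side. If one side has identical valuations, a complete DEF23 matching exists. If one side has $k$ distinct valuations, a complete DEF$c$ matching exists with $c=\min\{8k+15,\,O(\sqrt{k\log n})\}$.

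Theorem 1 shows that the move from rankings to valuations is unavoidable: a common ranking on one side can force $c=\Omega(n^{1/4})$. The same instances force $c=\Omega(\sqrt k)$, so on them Theorem 2 is tight up to a factor $O(\sqrt{\log k})$.

The ideal statement would have 1 in place of 23. We prove it when every agent is matched with half of the other side (Theorem 3), and leave it open in general. We also observe that the conjecture of [FMS21] on unequal capacities follows from a known rounding theorem (Proposition 1).

**Related work.** Later work on two-sided fairness combines EF1 on one side of a many-to-one market with stability or justified envy-freeness on the other [IKSS22, IKK+25]. We know of no earlier constant DEF$c$ guarantee for general degrees when one side is unrestricted and the other has a nontrivial common valuation.

Our main proof rounds a pseudo-market equilibrium [HZ79]. Cookson, Ebadian, and Shah [CES24] take this route for one-sided problems with copies of goods, and their envy guarantee also lets the envious agent add a good. Echenique, Miralles, and Zhang [EMZ21] put prices on constraints, which excludes envy among agents whom the constraints treat alike. We need to compare all agents on a side, using deletions only.

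Several tools are borrowed. The rounding follows Beck and Fiala [BF81], and its randomized analysis follows Bansal and Garg [BG17, Ban19]. The reserve in Lemma 1 is modeled on Lewis weights [Lew78]. The separation of large and small values in Theorem 2 comes from Manurangsi and Suksompong [MS21]. Opposed valuations, used in Theorem 1, also drive Dupré la Tour's lower bound for couples [Dup26a].

Theorem 3 strengthens a result of Kyropoulou, Suksompong, and Voudouris [KSV20] on two variable groups, which corresponds to the case where one side is indifferent. Related topological arguments for balanced allocations appear in [Dup26b, AJ26, CRDS26].

## 2 Preliminaries

The two sides $N^\ell$ and $N^r$ have sizes $n^\ell$ and $n^r$, and $n=n^\ell+n^r$. A *matching* is a binary $n^\ell\times n^r$ matrix $M$ with row sums at most $d^\ell$ and column sums at most $d^r$, where $1\le d^\ell\le n^r$ and $1\le d^r\le n^\ell$. It is *complete* if all the bounds on one of the sides are attained.

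The *line* of an agent $a$ is her row or column, and $M_a$ is her set of partners. She has a nonnegative additive valuation $u_a$ over the other side. We use $i$ for left agents and $j$ for right agents. We identify sets with indicator vectors and valuations with vectors. For a vector $y$, we write $y(P)=\sum_{j\in P}y_j$, and use $y^+$, $|y|$, and $\|y\|$ for its positive part, $\ell_1$ norm, and Euclidean norm.

**Definition 1** ([FMS21]). A matching is *EF$c$* over a side if, for all agents $a,a'$ on that side, some set $S$ of size at most $c$ satisfies $u_a(M_a)\ge u_a(M_{a'}\setminus S)$. It is *SD-EF$c$* over that side if $|M_a\cap P|\ge|M_{a'}\cap P|-c$ for all such $a,a'$ and every prefix $P$ of the ranking of $a$. It is *DEF$c$* (respectively *SD-DEF$c$*) if the condition holds over both sides.

SD-EF$c$ implies EF$c$. Define
$$p=\min\{d^\ell/n^r,\ d^r/n^\ell\},\qquad q=\min\{p,1-p\}.$$
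Call a binary matrix *regular* if each row sum is the floor or ceiling of $pn^r$ and each column sum is the floor or ceiling of $pn^\ell$. Every regular matrix is a complete matching. If $p=1$, matching all pairs leaves no envy, so we assume $p<1$.

## 3 Double Envy-Freeness Up To $c$ Matches

We begin with what common rankings can and cannot provide, and then prove the main theorem.

### 3.1 A Common Ranking on One Side Is Not Enough

**Theorem 1.** *For every sufficiently large even $k$, there is an instance with $n^r=2d^\ell=k$ and $n^\ell=2d^r=k^2$ in which the right agents have a common ranking and every complete DEF$c$ matching has $c=\Omega(\sqrt k)=\Omega(n^{1/4})$.*

*Proof.* Fix $\alpha>0$ such that, for large $k$, a sum of $k$ random signs has absolute value at most $2\alpha\sqrt k$ with probability at most $1/100$. Let $H$ be a random $k\times k$ sign matrix. For a fixed $\xi\in\{\pm1\}^k$, the probability that at least half the entries of $H\xi$ are this small is at most $2^k10^{-k}$. By a union bound, we can fix $H$ with $|H\xi|\ge\alpha k^{3/2}$ for all $\xi\in\{\pm1\}^k$.

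Divide $N^\ell$ into blocks $0,\dots,k-1$ of size $k$, and let $t(i)$ be the block of $i$. Set
$$u_i(j)=1+H_{t(i),j},\qquad u_j(i)=3(k-t(i))-H_{t(i),j}.$$
Every right agent prefers earlier blocks and is indifferent within a block, so the right agents have a common ranking.

Let $M$ be complete and DEF$c$, and put $X_{ij}=2M_{ij}-1$. All line sums of $X$ are zero. Since $u_j(i)\le4k$, averaging the EF$c$ conditions of $j$ over all right agents gives $\sum_iu_j(i)X_{ij}\ge-8ck$. Summing over $j$ shows that the mean of $H_{t(i)}\cdot X_i$ over $i$ is at most $8c$.

For each $t$, the numbers $H_t\cdot X_{i'}$ have mean zero over $i'$. Thus EF$c$ for agent $i$ gives
$$H_{t(i)}\cdot X_i+4c\ \ge\ \max_{i'}H_{t(i)}\cdot X_{i'}\ \ge\ \frac1{2k^2}\sum_{i'}|H_{t(i)}\cdot X_{i'}|.$$
Averaging over $i$ yields $12c\ge\alpha\sqrt k/2$. ∎

### 3.2 Common Rankings on Both Sides

**Proposition 1.** *If each side has a common ranking, then for all $n^\ell,n^r,d^\ell,d^r$ a regular SD-DEF1 matching exists and can be computed in polynomial time.*

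*Proof.* Every rational matrix with entries in $[0,1)$ can be rounded in polynomial time to a binary matrix so that the sum of each initial segment of each row and column changes by less than one [DFKO06] (see also [BCKM13]). Order the rows and columns by the common rankings, and round the constant matrix $p$. Every agent then has $\lfloor pt\rfloor$ or $\lceil pt\rceil$ partners among the top $t$ agents of the other side. ∎

### 3.3 Few Valuations on One Side

**Theorem 2.** *Suppose that the agents on one side have at most $k$ distinct valuations. Then, for all valuations on the other side and all $n^\ell,n^r,d^\ell,d^r$, there is a complete DEF$c$ matching with*
$$c=\min\{8k+15,\ O(\sqrt{k\log n})\}.$$
*In particular, if one side has identical valuations, a complete DEF23 matching exists.*

We derive this from the following statement. It says that fairness on the left is compatible with balancing any $K$ attributes of the left agents across the right agents.

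**Proposition 2.** *Let $2\le K\le2n$ and $w^1,\dots,w^K\in[0,1]^{N^\ell}$. There is a regular matching $M$ that is EF$c$ over $N^\ell$ and satisfies $\big|w^s\cdot M_j-p|w^s|\big|\le D$ for all $s$ and all $j\in N^r$, with either of the following choices:*

1. *$c=4K+15$ and $D=K+1$;*
2. *$c,D=O(\sqrt{K\log n})$.*

We prove part 1 here and part 2 in the Appendix. Put $w^0=\mathbf 1$ and $m=K+2$. Let $h=1$ for part 1 and $h=2$ for part 2, and put $\kappa=h(1+\sqrt m)/2$. Below, $o(1)$ denotes a quantity that vanishes as a parameter $\varepsilon$ tends to zero with the instance fixed.

The first step is a fractional matching. Each attribute gets its own price vector. Every left agent must respect all the resulting budgets, so all choose from the same menu and none envies another.

This alone does not survive rounding. An agent could lose a fraction of a very valuable partner, and deleting a few minor partners of someone else would not compensate her. We therefore hold back a small *reserve* $\rho$. By trading within the reserve, each agent can move from her menu choice $y_i$ to a bundle $x_i$ that is insured against this loss.

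**Lemma 1.** *For every $\varepsilon\in(0,1/4)$, there are $\rho\in[0,1]^{N^r}$, a matrix $B$ with $m+1$ rows, and, for each $i\in N^\ell$, vectors $x_i,y_i,b_i\in[0,1]^{N^r}$ and a valuation $v_i$ with the following properties. Write*
$$Q=\prod_j\,[\,p\rho_j,\ 1-(1-p)\rho_j\,],\qquad R=\{j:\rho_j=1\},\qquad \tau_i=\max\big(\{0\}\cup\{v_{ij}:x_{ij}<1\}\big).$$

- **(a)** *$|x_i|$ and $|y_i|$ equal $pn^r+o(1)$, and $\sum_iw^s_ix_{ij}=p|w^s|+o(1)$ for all $j$ and $0\le s\le K$.*
- **(b)** *$q|\rho|\le hm+o(1)$, $\ y_i\in Q$, and $\rho\cdot y_i=p|\rho|+o(1)$.*
- **(c)** *$b_i\le q\rho$, $\ |b_i|\le\kappa+o(1)$, and $x_i\ge y_i-b_i$.*
- **(d)** *$0\le v_i\le u_i$, and $v_i=u_i$ outside $R$.*
- **(e)** *If $y\in Q$ and $By=By_{i'}$ for some $i'\in N^\ell$, then $v_i\cdot x_i-h\tau_i\ge v_i\cdot(y-b_i)$.*

*Proof.* We construct a fixed point. A *state* consists of vectors $x_i,y_i,b_i$ for $i\in N^\ell$ and a vector $\nu$, all in $[0,1]^{N^r}$.

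Given a state, let $A$ be the $m\times n^r$ matrix whose first row is $\mathbf1$ and whose other rows are the excess demands
$$\pi^s=\sum_iw_i^s(x_i-p\mathbf1),\qquad 0\le s\le K.$$
These serve as prices. Let $a_j$ be column $j$ of $A$, and define
$$G=\varepsilon^2I+\sum_j\nu_ja_ja_j^{\top},\qquad \sigma_j=\big(a_j^\top G^{-1}a_j\big)^{1/2}>0.$$
With $\operatorname{clip}$ denoting truncation to $[0,1]$, set
$$\rho_j=\operatorname{clip}\frac{\sigma_j-1+2\varepsilon}{\varepsilon},\qquad v_{ij}=u_i(j)\operatorname{clip}\frac{1-\sigma_j}{\varepsilon}.$$
Let $B$ be $A$ with the row $\rho$ appended. All these objects are continuous in the state. Put $\kappa_\varepsilon=\frac h2\big(1+\varepsilon+\frac{\sqrt m}{1-2\varepsilon}\big)=\kappa+o(1)$.

A *successor* of the state is obtained as follows.

- The new $\nu_j$ is $q\rho_j/(h\sigma_j)$. This lies in $[0,1]$, since $\rho_j>0$ implies $\sigma_j>1-2\varepsilon>1/2$.
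- The new $y_i$ maximizes $v_i\cdot y$ over the common menu $Y=\{y\in Q:\|B(y-p\mathbf1)\|\le\varepsilon\}$.
- The new $(x_i,b_i)$ maximizes $v_i\cdot(x+b)$ subject to the following constraints, in which $y_i$ is the old vector:
$$x\in[0,1]^{N^r},\quad 0\le b\le q\rho,\quad x\ge y_i-b,\quad |b|\le\kappa_\varepsilon,\quad\|A(x-y_i)\|\le h\varepsilon.\tag{1}$$

In both programs, the coordinatewise constraints define a compact convex set that varies continuously with the state. This set contains a point that satisfies the remaining convex constraints strictly, namely $p\mathbf1$ and $(y_i,0)$ respectively. Hence both feasible sets vary continuously. By Berge's maximum theorem and Kakutani's theorem, some state is its own successor. Fix such a state. Properties (c) and (d) are immediate.

**Property (a).** We have $\|A(y_i-p\mathbf1)\|\le\varepsilon$ and $\|A(x_i-p\mathbf1)\|\le3\varepsilon$. The first row of $A$ gives the claims on $|y_i|$ and $|x_i|$. The other rows give
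$$\|\pi^s\|^2=\sum_iw_i^s\,\pi^s\cdot(x_i-p\mathbf1)\le3\varepsilon n^\ell.$$

**Property (b).** We have $\sum_j\nu_j\sigma_j^2=\operatorname{tr}\big(G^{-1}(G-\varepsilon^2I)\big)\le m$, and $\sigma_j>1-2\varepsilon$ whenever $\nu_j>0$. Therefore
$$q|\rho|=h\sum_j\nu_j\sigma_j\le\frac{hm}{1-2\varepsilon},\qquad|\nu|\le\frac m{(1-2\varepsilon)^2}.$$
The other two claims follow from $y_i\in Y$.

**Property (e).** Any $y$ as in (e) lies in $Y$, so $v_i\cdot y\le v_i\cdot y_i$. It remains to prove
$$v_i\cdot(x_i+b_i)\ge v_i\cdot y_i+h\tau_i.\tag{2}$$
If $\tau_i=0$, this follows from (c). Otherwise choose $j$ with $x_{ij}<1$ and $v_{ij}=\tau_i>0$. Then $\sigma_j<1$. For $g\in N^r$, define
$$\xi_g=h\nu_g\,a_g^\top G^{-1}a_j.$$
Two applications of the Cauchy–Schwarz inequality give
$$|\xi_g|\le h\nu_g\sigma_g=q\rho_g,\qquad |\xi|\le h\sqrt{|\nu|}\,\Big(\sum_g\nu_g(a_g^\top G^{-1}a_j)^2\Big)^{1/2}\le h\sqrt{|\nu|}\,\sigma_j\le\frac{h\sqrt m}{1-2\varepsilon}.$$
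Let $e_j$ be the $j$th unit vector. Then $A(he_j-\xi)=h\varepsilon^2G^{-1}a_j$, which has norm at most $h\varepsilon$ because $G\succeq\varepsilon^2I$ and $\sigma_j<1$. Its first coordinate shows that $\sum_g\xi_g\le h(1+\varepsilon)$. Thus $|\xi^+|=(|\xi|+\sum_g\xi_g)/2\le\kappa_\varepsilon$.

Put $x'=y_i-\xi+he_j$ and $b'=\xi^+$. Since $y_i\in Q$, the vector $y_i-\xi$ lies in $[0,1]^{N^r}$. So $(x',b')$ satisfies every constraint in (1), except possibly $x'_j\le1$. Because $x_{ij}<1$, a short step from $(x_i,b_i)$ toward $(x',b')$ is feasible. Optimality of $(x_i,b_i)$ now gives
$$v_i\cdot(x_i+b_i)\ge v_i\cdot(x'+b')\ge v_i\cdot y_i+hv_{ij},$$
which is (2). ∎

The next lemma rounds a matrix while respecting each agent's priorities. The error in her first function does not depend on the length of her list.

**Lemma 2.** *Let $x\in[0,1]^{N^\ell\times N^r}$, and let each agent have a finite list of affine functions on her line. There is a random binary matrix $M$ with the following properties.*

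- **(i)** *$\mathbb EM=x$, and each line sum of $M$ is the floor or ceiling of the corresponding line sum of $x$.*
- **(ii)** *For each agent $a$ and each $t\ge1$, there is a random vector $z_{a,t}$ with entries in $[0,1]$ on which her first $t$ functions take the same values as on her line $x_a$, and*
$$|(M_a-z_{a,t})^+|\le ht,\qquad|(z_{a,t}-M_a)^+|\le ht.$$

*Proof.* Append a column and then a row, with entries in $[0,1)$ and empty lists, so that all line sums are integers. We move this matrix $X$ by a martingale that keeps line sums and integral entries fixed.

Let $F$ be the current set of fractional entries, and let $\deg(a)$ be the number of them in line $a$. This number is never one. We require each step to be supported on $F$, to preserve all line sums, and to preserve the $t$th function of $a$ whenever $\deg(a)\ge(h+1)(t+1)$.

Line $a$ imposes at most $\deg(a)/2$ homogeneous equations, for a total of at most $|F|$. They are dependent, because the row sums and the column sums have the same total. So a nonzero solution exists whenever $F\neq\emptyset$.

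Choose between one and $|F|$ nonzero solutions $\Delta^s$. (One suffices here; the Appendix uses more.) Scale them by the largest common factor for which all $X\pm\Delta^s$ have entries in $[0,1]$ and all $|\Delta^s|\le1$. Add to $X$ a uniformly random one of the $\pm\Delta^s$.

With probability at least $1/(2|F|)$, this step makes a new entry integral or has length one. Almost surely each of these events occurs only finitely often, the second because a bounded martingale converges. So the process almost surely stops at a binary matrix. Removing the appended lines gives (i).

Let $z_{a,t}$ be line $a$ at the first time that $\deg(a)<(h+1)(t+1)$. Her first $t$ functions have been preserved until then. From then to the end, the total increase in her line equals the total decrease. These are at most the numbers of entries rounded up and rounded down, respectively. Hence both are at most $\lfloor((h+1)(t+1)-1)/2\rfloor\le ht$. ∎

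A *level set* of a valuation $v$ is a set $\{j:v_j>\theta\}$ with $\theta\ge0$.

**Lemma 3.** *Let $S$ be a set, $y\ge0$ a vector, and $D\ge0$ an integer. Suppose that $|S\cap P|\le y(P)+D$ for every level set $P$ of $v$. Then deleting the $\min\{D,|S|\}$ most valuable members of $S$ leaves value at most $v\cdot y$.*

*Proof.* The remaining set has $(|S\cap P|-D)^+\le y(P)$ members in each level set $P$. Integrate over $\theta$. ∎

*Proof of Proposition 2, part 1.* Take the objects of Lemma 1, with $\varepsilon$ sufficiently small. Steps 1–3 hold for both values of $h$.

**Step 1: a map back to the menu.** By (a) and (c),
$$|(y_i-x_i)^+|\le\kappa+o(1),\qquad |(x_i-y_i)^+|\le\kappa+o(1).\tag{3}$$
Let $\phi_{ij}$ be the affine map of largest slope from $[0,1]$ into $[p\rho_j,1-(1-p)\rho_j]$ that sends $x_{ij}$ to $y_{ij}$. Its slope lies in $[0,1]$. Together these maps define $\phi_i:[0,1]^{N^r}\to Q$. Put $\delta_{ij}=1-\phi_{ij}(1)$.

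By maximality of the slope, either $\phi_{ij}(1)=1-(1-p)\rho_j$ or $\phi_{ij}(0)=p\rho_j$. In these two cases, $\delta_{ij}x_{ij}$ equals, respectively,
$$(1-p)\rho_jx_{ij}\qquad\text{or}\qquad p\rho_j(1-y_{ij})+(1-p\rho_j)(x_{ij}-y_{ij}).$$
In either case,
$$\delta_{ij}x_{ij}\le\max\{(1-p)\rho_jy_{ij},\ p\rho_j(1-y_{ij})\}+(x_{ij}-y_{ij})^+.$$
By (b), each of the two terms in the maximum sums over $j$ to $q(1-q)|\rho|+o(1)$. On $R$ we have $y_{ij}=p$, so both terms equal $q(1-q)$ there. Hence
$$\delta_i\cdot x_i\le q(1-q)(2|\rho|-|R|)+\kappa+o(1).\tag{4}$$

**Step 2: rounding.** Apply Lemma 2 to the matrix with rows $x_i$. Every right agent lists $w^1\cdot z,\dots,w^K\cdot z$. Left agent $i$ lists, in this order,
$$v_i\cdot z,\qquad z(R),\qquad\delta_i\cdot z,\qquad\text{the $m+1$ coordinates of }B\phi_i(z).$$
By (a), the line sums of $x$ are within $o(1)$ of $pn^r$ and $pn^\ell$. So by (i), $M$ is regular with probability $1-o(1)$.

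**Step 3: a criterion for bounded envy.** Fix $i,i'\in N^\ell$, and put $z=z_{i',m+4}$ and $y'=\phi_{i'}(z)$. Then $y'\in Q$ and $By'=By_{i'}$. Also, $y'-b_i\ge0$ by (c).

Entries of $x$ equal to one stay equal to one. So $z_{i,1}$ exceeds $M_i$ only at coordinates of $v_i$-value at most $\tau_i$. By (ii) and (e),
$$v_i\cdot M_i\ge v_i\cdot x_i-h\tau_i\ge v_i\cdot(y'-b_i).$$
Suppose that nonnegative integers $D_1,D_2$ satisfy
$$|M_{i'}\cap P|\le(y'-b_i)(P)+D_1\quad\text{for all level sets $P$ of }v_i,\tag{5}$$
$$|M_{i'}\cap P|\le|M_i\cap P|+D_2\quad\text{for all level sets $P$ of }u_i-v_i.\tag{6}$$
Two applications of Lemma 3 give a set $S$ of size at most $D_1+D_2$ with
$$u_i(M_{i'}\setminus S)\le v_i\cdot(y'-b_i)+(u_i-v_i)\cdot M_i\le u_i(M_i).$$

**Step 4: counting deletions.** Let $h=1$, and fix a regular outcome $M$. By (a) and (ii), we have $\big|w^s\cdot M_j-p|w^s|\big|\le K+o(1)\le K+1$.

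Condition (5) holds with $D_1=\lceil\sum_{j\in M_{i'}}(1-y'_j+b_{ij})\rceil$. Since $y'_j\ge z_j(1-\delta_{i'j})$ and $\delta_{i'}\cdot z=\delta_{i'}\cdot x_{i'}$, the sum is at most
$$|(M_{i'}-z)^+|+\delta_{i'}\cdot z+|b_i|\le m+4+\delta_{i'}\cdot x_{i'}+\kappa+o(1).$$

By (d), condition (6) holds with $D_2=|(R\cap M_{i'})\setminus M_i|$. By (3), and by (ii) with $t=2$, the number of partners that any left agent has in $R$ is within $\kappa+2+o(1)$ of $p|R|$. Bound $D_2$ by $|R\cap M_{i'}|$ if $p\le1/2$, and by $|R\setminus M_i|$ otherwise. This gives $D_2\le q|R|+\kappa+2+o(1)$.

Now combine these bounds with (4), $|R|\le|\rho|$, and (b):
$$D_1+D_2\le\big\lceil m+6+3\kappa+2q(1-q)|\rho|+q^2|R|+o(1)\big\rceil\le\lceil3m+6+3\kappa+o(1)\rceil.$$
As $m\ge4$, we have $\sqrt m\le m/2$. Therefore $3m+6+3\kappa\le3.75K+15<4K+15$. ∎

*Proof of Theorem 2.* By symmetry, let the right side have at most $k$ valuations. Take $K=2k$ and either pair $(c,D)$ from Proposition 2.

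For each valuation $u$ on the right, let $T$ consist of the $\min\{n^\ell,\lceil3D/p\rceil\}$ left agents that it values most, and let $\tau$ be the least value in $T$. We use two attributes for $u$. The first is the indicator of $T$. The second equals $u/\tau$ outside $T$ and zero on $T$; it is the zero vector if $\tau=0$. Proposition 2 gives a complete matching $M$ that is EF$c$ over $N^\ell$.

Let $j$ have valuation $u$, and let $j'$ be any right agent. Then $|M_{j'}\cap T|\le4D+1$. If $T=N^\ell$, deleting these partners leaves nothing. Otherwise $|M_j\cap T|\ge2D$, and the second attribute gives
$$u(M_j)\ge2D\tau+u(M_j\setminus T)\ge u(M_{j'}\setminus T).$$
So at most $\max\{c,4D+1\}$ deletions are needed on either side. This is $8k+15$ for part 1 of Proposition 2, and $O(\sqrt{k\log n})$ for part 2. ∎

Proposition 2 also gives an upper bound in the setting of Theorem 1.

**Corollary 1.** *If the right side has a common ranking, some complete matching is SD-EF$c$ over $N^r$ and EF$c$ over $N^\ell$, with $c=O((n\log n)^{1/3})$.*

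*Proof.* Let $L=\lceil(n\log n)^{1/3}\rceil$. Apply part 2 of Proposition 2 to the prefixes of the ranking whose lengths are multiples of $L$, adding zero vectors if there are fewer than two. Both resulting bounds are $O(\sqrt{(n/L)\log n})=O(L)$. Every prefix exceeds one of these prefixes, or the empty one, by fewer than $L$ agents. So the counts of two right agents in any prefix differ by at most $2D+L=O(L)$. ∎

## 4 Double Envy-Freeness Up To One Match

In the instances of Theorem 1, each agent is matched with half of the other side. For such markets, a common valuation gives the best possible guarantee.

**Theorem 3.** *If $n^r=2d^\ell$, $n^\ell=2d^r$, and one side has identical valuations, then a complete DEF1 matching exists. This holds even for monotone valuations that are not additive.*

*Proof.* Let the right agents share the valuation $w$. A *half* is a set $S$ containing exactly half of one side, and $\bar S$ is its complement in that side. A valuation $u$ *insists on* $S$ if $u(S\setminus\{a\})>u(\bar S)$ for all $a\in S$. We use the following observation.

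(∗) *If $S,S'$ are halves with $|S\setminus S'|\le1$, no valuation insists on both $S$ and $\bar{S'}$.*

Indeed, choose $a\in S$ and $a'\in\bar{S'}$ with $S\setminus\{a\}\subseteq S'$ and $\bar{S'}\setminus\{a'\}\subseteq\bar S$. Insisting on both would give
$$u(S')\ge u(S\setminus\{a\})>u(\bar S)\ge u(\bar{S'}\setminus\{a'\})>u(S').$$

For a half $S\subseteq N^r$, let $F(S)$ be the face of $[0,1]^{N^\ell}$ defined by $z_i=1$ if $u_i$ insists on $S$, and $z_i=0$ if $u_i$ insists on $\bar S$. Then $F(\bar S)=\mathbf1-F(S)$.

Suppose that some $F(S)$ contains a half $T$ such that $w$ insists on neither $T$ nor $\bar T$. Match all of $T$ with all of $S$, and all of $\bar T$ with all of $\bar S$. This matching is complete and DEF1. So assume that there is no such pair $(S,T)$, and let $U=\bigcup_SF(S)$.

**A map from $U$ to the punctured plane.** The slice $F(S)\cap\{|z|=d^r\}$ is the convex hull of the halves in $F(S)$, and these halves are connected by single exchanges. By (∗), either $w$ insists on all of them, or it insists on all their complements. Call a nonempty slice positive or negative accordingly.

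Two slices that meet have a half in common, so they have the same sign. Hence the unions $U_+$ and $U_-$ of the positive and negative slices are disjoint compact sets, exchanged by $z\mapsto\mathbf1-z$. Define
$$g(z)=\big(|z|-d^r,\ \operatorname{dist}(z,U_-)-\operatorname{dist}(z,U_+)\big),$$
with second coordinate zero if both sets are empty. Then $g$ is continuous, never vanishes on $U$, and satisfies $g(\mathbf1-z)=-g(z)$.

**A map into $U$.** Let $\Sigma$ be the union of the faces of dimension at most two of the polytope $\{y\in[0,1]^{N^r}:|y|=d^\ell\}$. As the 2-skeleton of a convex polytope, $\Sigma$ is simply connected.

On each such face, at most three coordinates vary, so any two of its vertices differ by one exchange. By (∗), the sets $F(S)$ of its vertices $S$ intersect in a nonempty face of the cube. Send the barycenter of the face to the center of this intersection, and extend linearly over the barycentric subdivision.

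The faces in a chain share a vertex $S$, so the corresponding simplex is mapped into the convex set $F(S)$. We obtain a continuous map $f:\Sigma\to U$ with $f(\mathbf1-y)=\mathbf1-f(y)$.

Since $\Sigma$ is simply connected, $g\circ f$ has a continuous real argument $\theta$. The function $\theta(\mathbf1-y)-\theta(y)$ is always an odd multiple of $\pi$, so it is a nonzero constant. But replacing $y$ by $\mathbf1-y$ changes its sign, a contradiction. ∎

## 5 Discussion

The envy needed in a two-sided market is bounded in terms of the diversity of its more homogeneous side, whatever the size of the market. The main open question is whether a common valuation on one side always permits DEF1. We have neither a proof nor a counterexample in general.

Two quantitative gaps also remain. For $k$ valuations, the best bound independent of $n$ lies between $\Omega(\sqrt k)$ and $8k+15$. For a common ranking on one side, the best bound lies between $\Omega(n^{1/4})$ and $O((n\log n)^{1/3})$. Finally, our proofs of Theorems 2 and 3 are topological and, unlike the construction of [FMS21], do not give polynomial-time algorithms.

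## Appendix: The Square-Root Bound

We adapt the method of [BG17, Ban19]. Lines with exactly two fractional entries leave no slack in the count of equations, so we contract them first.

**Lemma 4.** *For $h=2$, the rounding in Lemma 2 can be chosen so that the following holds. Fix an agent $a$, an integer $t\ge1$, a number $\Lambda\ge1$, and a vector $\gamma$ on her line with entries in $[0,1]$. Let $V=\sum_e\gamma_ex_e(1-x_e)$. With probability at least $1-4e^{-\Lambda}$,*
$$|\gamma\cdot(z_{a,t}-x_a)|=O(\sqrt{V\Lambda}+\Lambda),\qquad|\gamma\cdot(M_a-z_{a,t})|=O(\sqrt{t\Lambda}+\Lambda).$$

*Proof.* View the fractional entries as the edges of a bipartite graph. Cut it at the vertices of degree at least three, obtaining $N$ paths and even cycles. Give each piece one variable, placed on its edges with alternating signs. This satisfies the equations at all vertices of degree two.

Every other vertex $a$ imposes at most $\deg(a)/3$ equations, and these degrees sum to at most $2N$. So the admissible steps form a subspace $\mathcal W\subseteq\mathbb R^N$ of dimension at least $N/3$.

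We claim that some positive semidefinite matrix $C$, of trace one and with range in $\mathcal W$, satisfies $C\preceq3\operatorname{diag}(C)$. Otherwise, separate the compact convex set of matrices $3\operatorname{diag}(C)-C$ from the positive semidefinite cone. This gives $\Gamma\succeq0$ such that
$$\xi^\top\Gamma\xi>3\sum_s\Gamma_{ss}\xi_s^2\qquad\text{for all nonzero }\xi\in\mathcal W.$$
By compactness, we may perturb $\Gamma$ to be positive definite. Rescale the coordinates so that its diagonal entries are one. It then has trace $N$ and at least $N/3$ eigenvalues greater than $3$, which is impossible.

Write $C=\sum_s\xi^s(\xi^s)^\top$ with at most $N$ terms, and use the $\xi^s$ as the solutions in Lemma 2. Each piece meets each line in at most two entries. So the random step $\Delta$ satisfies
$$\mathbb E(\beta\cdot\Delta)^2\le6\sum_e\beta_e^2\,\mathbb E\Delta_e^2\tag{7}$$
for every $\beta$ supported on a single line.

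For such a $\beta$ with all $|\beta_e|\le1/48$, put $Z=\beta\cdot X+48\sum_e\beta_e^2X_e(1-X_e)$. A step changes $Z$ by $U-W$, where
$$U=\sum_e\big(\beta_e+48\beta_e^2(1-2X_e)\big)\Delta_e,\qquad W=48\sum_e\beta_e^2\Delta_e^2.$$
The coefficients in $U$ are at most $2|\beta_e|$ in absolute value, so (7) gives $\mathbb EU^2\le\mathbb EW/2$. Also $|U|\le1$ and $W\le1$. Since the step is symmetric,
$$\mathbb Ee^{U-W}=\mathbb E[e^{-W}\cosh U]\le\mathbb E[(1-W/2)(1+U^2)]\le1.$$
Thus $e^Z$ is a bounded supermartingale.

Take $\beta=\theta\gamma$ with $|\theta|\le1/48$. Optional stopping gives $\mathbb E\exp(\theta\gamma\cdot(z_{a,t}-x_a))\le\exp(48\theta^2V)$. Markov's inequality with $\theta=\pm\min\{1/48,\sqrt{\Lambda/V}\}$ proves the first estimate, with failure probability at most $2e^{-\Lambda}$.

For the second estimate, start the same argument at the time that defines $z_{a,t}$. At that time the line has at most $3t+2$ fractional entries, so $V$ can be replaced by $3t+2$. ∎

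*Proof of Proposition 2, part 2.* If $K\le\log n$, part 1 suffices. Otherwise carry out Steps 1–3 with $h=2$ and the rounding of Lemma 4. Let $\Lambda$ be a sufficiently large constant multiple of $\log n$, and put $E=\sqrt{K\log n}$.

We invoke Lemma 4 only $O(n^3)$ times, each time for a vector $\gamma$ fixed before the rounding. So with positive probability all its estimates hold and $M$ is regular. Every estimate with $V=O(K)$ or $t=O(K)$ gives an error of $O(E)$.

**The attributes.** We have $w^s\cdot z_{j,K}=p|w^s|+o(1)$. The second estimate, with $\gamma=w^s$, gives $D=O(E)$.

**Condition (5).** Let $\lambda_j\in[0,1]$ be one minus the slope of $\phi_{i'j}$. Then
$$M_{i'j}-y'_j=(M_{i'j}-z_j)+\lambda_j(z_j-x_{i'j})+(x_{i'j}-y_{i'j}).\tag{8}$$
We have $\lambda_j=\delta_{i'j}+\phi_{i'j}(0)$ and $(1-x_{i'j})\phi_{i'j}(0)=y_{i'j}-x_{i'j}+\delta_{i'j}x_{i'j}$. By (a), (b), and (4),
$$\sum_j\lambda_jx_{i'j}(1-x_{i'j})\le2\,\delta_{i'}\cdot x_{i'}+o(1)=O(K).$$
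Sum (8) over a level set $P$ of $v_i$. The first two terms contribute $O(E)$ by Lemma 4, and the third contributes $O(\sqrt K)$ by (3). Since $|b_i|=O(\sqrt K)$, condition (5) holds with $D_1=O(E)$.

**Condition (6).** A level set $P$ of $u_i-v_i$ lies in $R$, where all menu choices equal $p$. For $a\in\{i,i'\}$, (3) and (b) give
$$x_a(P)=p|P|+O(\sqrt K),\qquad\sum_{j\in P}x_{aj}(1-x_{aj})\le q|R|+O(\sqrt K)=O(K).$$
The two estimates of Lemma 4, with $t=1$, now yield $|M_a\cap P|=p|P|+O(E)$. So (6) holds with $D_2=O(E)$, and Step 3 completes the proof. ∎
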